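\documentclass[aps,prd,12pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exactly Dirac gaugino dark matter from leptogenesis of any seesaw type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Type II leptogenesis can produce asymmetric Dirac gaugino dark matter,
but the coupling which creates the asymmetry also induces a Majorana
mass, and the dark matter mass depends on unknown couplings and phases.
We remove both defects by breaking the $R$ symmetry only to $Z_4^R$ or
$Z_6^R$. The latter is the unique subgroup for which $U(1)_R$ is
accidental at low energy and violated at dimension five. The gaugino is
then exactly Dirac, and one heavy singlet with no CP violation generates
its asymmetry after leptogenesis of type I, II or III. We solve the
Boltzmann equation for a light singlet and find a sharp lower bound on the
dark matter mass, fixed by counting states and reached for efficient
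conversion. At leading order it is 6.8 GeV for the minimal field content
and 4.7 GeV in a model which also annihilates the symmetric population.
We also obtain the equilibrium asymmetry for conversion near the seesaw
scale. Supersymmetry breaking is assumed to respect the discrete symmetry.
\end{abstract}

\maketitle

An $R$ symmetry forbids Majorana gaugino masses and the usual $\mu$ term.
The gauginos and Higgsinos can still be massive if they pair up with the
fermions of additional adjoint and doublet superfields \cite{dirac}. The
lightest superpartner is then a Dirac fermion $\chi$, which we take to be
the bino, and it is a well-studied dark matter (DM) candidate
\cite{binoDM}. Unlike a Majorana neutralino it can carry an asymmetry,
whose charge is the $R$ charge. We call this the Dirac charge $D$.

\bigskip

An asymmetry is an attractive explanation \cite{adm} of the measured
ratio $\Omega_{DM}/\Omega_B=5.36$ \cite{planck}. If $Y$ denotes a charge
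density divided by the entropy density, asymmetric DM has the mass
\begin{equation}\label{mass}
 m_\chi=5.03\mbox{ GeV}\times|Y_B/Y_D| .
\end{equation}
Chun \cite{chun} showed that the triplet decays of type II leptogenesis
generate $Y_D$ together with $Y_{B-L}$. That mechanism has three
limitations. It does not extend to the type I and III seesaws. The ratio
$Y_D/Y_{B-L}$ is estimated as a ratio of CP asymmetries, so $m_\chi$ is
not predicted. Finally, a small Majorana mass remains, and the resulting
oscillations can erase the asymmetry \cite{osc}. Later treatments of
two-sector decays include washout, and their ratio also depends on
couplings and phases \cite{twosector}.

The closest recent work is by Ardu, Queiroz Correa and Vives \cite{ardu}.
They observed that $R$-violating reactions in equilibrium turn a lepton
asymmetry into a net $R$ charge, an idea which we adopt (see
Ref.~\cite{spectator} for related mechanisms). In their model the charge
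ends up in a slepton which decays to gravitino DM. Their $R$ breaking
regenerates Majorana masses, which small couplings keep below about
$10^{-10}$ times the superpartner masses. That suffices for a decaying
slepton. For a stable gaugino of a few GeV, the no-oscillation criterion
of Ref.~\cite{chun} asks for about $10^{-20}$ GeV.

Here we generate $Y_D$ with a Majorana mass that vanishes exactly. We
classify the ways of doing so at dimension five, and find that one of them
needs no assumption on the soft terms beyond a discrete symmetry. The
violation of $D$ switches off far above the superpartner masses, so the
ratio $Y_D/Y_{B-L}$ does not depend on them. We compute this ratio for
weak as well as strong conversion by a light mediator. We also compute it
for strong conversion near the seesaw scale, where the equilibrium
conditions of Ref.~\cite{ardu} do not apply.

\bigskip

We first specify the model. The light fields are those of the minimal
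$R$-symmetric model, with the charges
\begin{equation}\label{charges}
 \begin{array}{|c|cccc|}
 \hline
 & Q,U^c,D^c,L,E^c & \ H_{1,2}\ & \ R_{1,2}\ & \ \Phi^a\ \\
 \hline
 D\mbox{ of the scalar} & 1&0&2&0\\
 D\mbox{ of the fermion} & 0&-1&1&-1\\
 \hline
 \end{array}
\end{equation}
and $D=1$ for the gauginos. The doublets $H_1,R_1$ have hypercharge $-1/2$,
and $H_2,R_2$ have $+1/2$. The adjoints $\Phi^a$ consist of a singlet $S$,
a triplet and an octet $O$. Besides the Yukawa couplings and the Dirac
gaugino masses we have
\begin{equation}\label{WR}
 W_R=H_1(\mu_1+\xi_1\Phi)R_2+H_2(\mu_2+\xi_2\Phi)R_1 ,
\end{equation}
where $\xi_i\Phi$ stands for the singlet and triplet couplings. The charge
$D$ has no $SU(3)$, $SU(2)$ or hypercharge anomaly, since the fermions
with $D=\pm1$ form vector-like pairs. The neutrino mass operator $(LH_2)^2$
conserves it.

The triplet sector of Ref.~\cite{chun} is
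\begin{equation}\label{WII}
 W_{II}=y_i\Delta_iLL+\lambda_i\Delta_iH_1H_1
 +\lambda_i^c\Delta^c_iH_2H_2+M_i\Delta_i\Delta^c_i ,
\end{equation}
in which $\lambda_i$ violates $D$ by two units. Integrating out the triplets
gives $-\sum_i(y_iLL+\lambda_iH_1H_1)\lambda_i^cH_2H_2/M_i$. Barring a
cancellation, the operator $(H_1H_2)^2$, which splits the Dirac bino, has a
coefficient of order
\begin{equation}
 {\lambda\over y}\,{m_\nu\over\langle H_2^0\rangle^2}
 \approx 4\times10^3\,{\lambda\over y}\,{1\over M_P}
\end{equation}
for $m_\nu=0.05$ eV and $M_P=2.4\times10^{18}$ GeV. In the range
$\lambda/y=0.13$--$0.3$ of Ref.~\cite{chun}, this is about a thousand times
the Planck-suppressed coefficient considered there.

The cure is to violate $D$ in larger steps, as is done with lepton number
for Dirac neutrinos \cite{heeck}. Suppose that the heavy fields conserve
$R$ parity. The changes $\Delta D$ in reactions among light fields are then
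multiples of an even integer $n$, and a subgroup $Z_n^R$ survives. We
assume that supersymmetry breaking respects it too. The following three
statements hold.

(i) {\it For $n\ge4$ the bino is exactly Dirac and does not oscillate.}
Only scalars with $D=0$ take expectation values, so the vacuum is $Z_n^R$
invariant. So is a plasma with chemical potentials. The two-point function
$\langle\chi\chi\rangle$ carries charge $2\ne0$ mod $n$. It therefore
vanishes at any temperature and for any size of the $D$-violating couplings.

(ii) {\it $U(1)_D$ is an accidental symmetry of the softly broken
renormalizable theory if and only if $n\ge6$.} By Eq.~(\ref{charges}), a
superpotential term of degree at most three has $R$ charge between 0 and 6,
and so $-2\le\Delta D\le4$. Kinetic terms and fermion masses have
$|\Delta D|\le2$. A soft term with at most three scalars could reach
$|\Delta D|=6$ only with three $R$ doublets, which cannot form an $SU(2)$
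singlet. Hence $n\ge6$ forces $\Delta D=0$. For $n=2$ or 4, the soft
bilinear of the scalars in $R_1R_2$ is allowed and has $\Delta D=4$.

(iii) {\it For $n\ge6$, a supersymmetric dimension-five operator can violate
$D$ only if $n=6$, and the operator is $(R_1R_2)^2$.} Cubic K\"ahler terms
have $|\Delta D|<6$ by the same counting, as do terms with two gauge field
strengths and one chiral field. A quartic superpotential term has
$-2\le\Delta D\le6$, and the upper value requires four $R$ doublets.
Hypercharge selects $R_1^2R_2^2$. Its $SU(2)$ contraction is unique because
two identical doublets can only form a triplet.

Thus $Z_6^R$ is the only choice for which $D$ behaves as lepton number does
in the Standard Model. Like the neutrino mass operator \cite{ma},
$(R_1R_2)^2$ arises from singlet or triplet exchange. We take a singlet $N$
with $Z_6^R$ charge 4:
\begin{equation}\label{W6}
 W_6=f\,NR_1R_2+\tfrac12 MN^2 .
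\end{equation}
The symmetry prevents $N$ from mixing with $S$ or with right-handed
neutrinos.

The case $n=4$, whose charges for the ordinary fields are those of
Ref.~\cite{z4r}, is also useful because it needs no fields beyond those of
Ref.~\cite{chun}. In Eq.~(\ref{WII}) one replaces
\begin{equation}\label{W4}
 \lambda_i\Delta_iH_1H_1\ \longrightarrow\ \rho\,\Delta_1^cR_2R_2 .
\end{equation}
Since $\Delta^c$ has $R$ charge 2, the new term has $\Delta D=4$, and (i)
applies. In view of (ii), one must assume in this case that the soft terms
conserve $D$. The model of Ref.~\cite{ardu} contains both $\Delta D=4$ and
$\Delta D=6$, so it has $n=2$.

\bigskip

The relic density is set by the asymmetry only if the symmetric population
annihilates. We will find $m_\chi$ of a few GeV, for which charged slepton
exchange is too weak. A suitable channel is provided by a light Dirac
sterile neutrino,
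\begin{equation}\label{WPsi}
 W_\Psi=(m_\Psi+\kappa S)\Psi\Psi^c+y'_\alpha\Psi^cL_\alpha H_2 .
\end{equation}
Annihilation into sterile neutrinos, and their coupling to a light Dirac
bino, have been used in other settings \cite{portal}. The superfields $\Psi$
and $\Psi^c$ have $R$ charge 1, so (i)--(iii) remain valid. They have lepton
numbers $+1$ and $-1$, and Eq.~(\ref{WPsi}) is chosen to conserve $B-L$. We
write $n_s=1$ if this pair is present and $n_s=0$ if it is not.

The $S$ fermion in $\chi$ annihilates by exchanging the two sterile
sneutrinos, which we give a common mass $m_\phi$. At threshold their
propagators are $1/\Lambda^2$ with $\Lambda^2=m_\phi^2+m_\chi^2-m_\Psi^2$.
After a Fierz transformation the two diagrams add up to
$(\kappa^2/4\Lambda^2)\,\bar\chi\gamma^\mu(1+\gamma_5)\chi\;
\bar\Psi\gamma_\mu\gamma_5\Psi$, up to a sign. This gives
\begin{equation}\label{sv}
 \sigma v={\kappa^4\,(m_\chi^2-m_\Psi^2/2)\over16\pi\Lambda^4}
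 \sqrt{1-{m_\Psi^2\over m_\chi^2}}\approx1\times10^{-7}\mbox{ GeV}^{-2}
\end{equation}
for $m_\chi=4.7$ GeV, $m_\Psi=3$ GeV, $m_\phi=20$ GeV and $\kappa=0.5$.
With $y'_\alpha\approx10^{-5}$, the active--sterile mixings satisfy
$\sum\theta_\alpha^2\approx10^{-6}$. The decay into three neutrinos alone
has the width $G_F^2m_\Psi^5\sum\theta_\alpha^2/192\pi^3\approx
6\times10^{-18}$ GeV. The Hubble rate at $T=0.3$ GeV is $10^{-19}$ GeV, so
$\Psi$ stays in equilibrium.

The minority abundance $Y_-$ obeys
$\dot Y_-=-s\,\sigma v\,(Y_+Y_--Y_{eq}^2)$, where
$Y_+\ge|Y_D|=9\times10^{-11}$ for the observed DM density. Below
$T_0=m_\chi/30$ one has $Y_{eq}<5\times10^{-13}$ and
$\int s\,\sigma v\,|Y_D|\,dt\gtrsim14$, using $g_*\ge10$ in both estimates.
Integrating the resulting inequality gives
\begin{equation}
 {Y_-(\infty)\over|Y_D|}\lesssim3\times10^{-5}
 +e^{-14}\,{Y_-(T_0)\over|Y_D|} .
\end{equation}
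As $Y_-(T_0)\lesssim|Y_D|$ for this cross section, the symmetric part is
negligible.

The mediators in Eq.~(\ref{sv}) are neutral, so they do not induce the
one-loop dipole moment which constrains annihilation through charged
sleptons \cite{dipole}. The charged superpartners can have a large mass
$\tilde m$. Squark exchange and Higgsino mixing then give a nucleon coupling
of order $g'^2/4\tilde m^2$, or
$\sigma\sim10^{-46}\,(5\mbox{ TeV}/\tilde m)^4$ cm$^2$. This estimate is
well below the level of the $^8$B neutrino background \cite{floor}.

\bigskip

We need very little from the neutrino sector. It may be a type I or III
seesaw, or Eq.~(\ref{WII}) with $\lambda_i=0$. Each conserves $D$, and each
can generate the observed $Y_{B-L}$ in the standard way \cite{lepto,hrs}. We
require that $Y_{B-L}$ reach its final value while $N$ is still active. The
conservation of $D$ in the decays, which is the obstruction found in
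Ref.~\cite{chun} for types I and III, then does no harm.

\bigskip

We now derive the DM asymmetry. Consider first
$\tilde m\ll T\lesssim10^6$ GeV and $\tan\beta\gtrsim5$, where all Yukawa
couplings, both sphalerons and the mass terms are in equilibrium. The Dirac
masses and $\mu_{1,2}$ fix the chemical potentials of $\Phi^a$ and
$R_{1,2}$. The Yukawa couplings fix those of $U^c,D^c,E^c$, and the
sphalerons fix those of $Q$ and $H_1$. Five potentials remain, corresponding
to $D$, hypercharge and the three charges $B/3-L_\alpha$.

Flavor-summed densities depend only on the average $\mu$ of the last three
potentials, because the generations have equal statistical weights. For
$n_s=1$ the couplings $y'_\alpha$ make the three equal. We may thus assign
to each species the potential $\mu_DD+\mu\,(B-L)+\mu_YY$. Its asymmetry is
$T^2/6$ times this potential for a Weyl fermion, and twice as much for a
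complex scalar.

The 45 quark and lepton superfields have
\begin{equation}\label{traces}
 \begin{gathered}
 {\rm tr}\,Y=0,\qquad {\rm tr}(B-L)=-3,\\
 {\rm tr}\,Y^2=10,\qquad {\rm tr}\,Y(B-L)=8,\qquad {\rm tr}(B-L)^2=13 .
 \end{gathered}
\end{equation}
The four Higgs doublets add 2 to ${\rm tr}\,Y^2$, and their contributions to
the sum of $DY$ cancel in pairs. The weighted sum of $D^2$ receives 90 from
sfermions, 32 from the $R$ scalars, 8 from Higgsinos and 24 from Dirac
gauginos. In units of $T^2/6$,
\begin{equation}\label{matrix}
 \begin{pmatrix}n_D\\ n_{B-L}\\ n_Y\end{pmatrix}=
 \begin{pmatrix}154+4n_s&-6&0\\-6&39+6n_s&24\\0&24&36\end{pmatrix}
 \begin{pmatrix}\mu_D\\ \mu\\ \mu_Y\end{pmatrix}.
\end{equation}
Neutrality gives $\mu_Y=-2\mu/3$. Eliminating $\mu$, we get
\begin{equation}\label{key}
 n_D+c\,n_{B-L}=C\,{T^2\over6}\,\mu_D,\qquad
 c={6\over23+6n_s},\qquad C=154+4n_s-6c .
\end{equation}
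The interaction (\ref{W6}) drives $\mu_D$ to zero, and therefore drives
$n_D$ to $-c\,n_{B-L}$. This is nonzero because all sfermions have $D=1$
while their $B-L$ charges do not sum to zero. For $n_s=0$ this equilibrium
point follows from the same conditions as were used in Ref.~\cite{ardu}.

The approach to it can be solved in closed form. All components of $N$ have
the width $\Gamma=|f|^2M/4\pi$. The fermion decays with equal probability to
states with $D=3$ and $-3$, and the scalar to states with $D=4$ and $-2$.
For bookkeeping we give them $D=0$ and $D=1$, so that each decay changes $D$
by $\pm3$. The decay terms then cancel whatever the abundance of $N$ is, and
only inverse decays matter. With Boltzmann statistics the equilibrium rate
density per state is $\gamma=M^2TK_1(z)\Gamma/2\pi^2$, where $z=M/T$. The two
fermion states, the scalar and its conjugate give
\begin{eqnarray}
 s\dot Y_D&=&-{3\gamma\over2}\Big[2\big(e^{3\mu_D/T}-e^{-3\mu_D/T}\big)
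 +\big(e^{4\mu_D/T}-e^{-2\mu_D/T}\big)\nonumber\\
 &&\qquad\quad+\big(e^{2\mu_D/T}-e^{-4\mu_D/T}\big)\Big]
 \simeq-36\,\gamma\,{\mu_D\over T}.
\end{eqnarray}
The charge stored in the $N$ scalar adds at most 2 to $C$, and we neglect it.
Since $Y_{B-L}$ is constant, Eq.~(\ref{key}) leads to
\begin{equation}
 {d\over dz}(Y_D+cY_{B-L})=-{108\,K\over\pi^2C}\,z^3K_1(z)\,(Y_D+cY_{B-L}),
\end{equation}
where $K=\Gamma/H(T=M)$. Using $Y_D=0$ initially and
$\int_0^\infty z^3K_1dz=3\pi/2$, we obtain
\begin{equation}\label{ratio}
 {Y_D\over Y_{B-L}}=-{6\over23+6n_s}\,\big(1-e^{-\omega}\big),\qquad
 \omega={162\,K\over\pi C}\approx{K\over3}.
\end{equation}
The CP phases, the flavor structure and the efficiency of leptogenesis have
all dropped out. Scatterings and quantum statistics in the rate change
$\omega$, but not the form of Eq.~(\ref{ratio}), since every $D$-violating
rate relaxes the same potential $\mu_D$.

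The conversion must end before the sfermions become nonrelativistic. With
$g_*\approx290$ one has $K\approx3.4\times10^{10}|f|^2\,(10^6\mbox{ GeV}/M)$.
For $M=10^6$ GeV, the ratio is within about one percent of its limit once
$|f|\ge2\times10^{-5}$. For $|f|\le10^{-3}$, inverse decays stop by
$z\approx15$. Off-shell $N$ exchange, with a rate below $|f|^4T^3/M^2$, is
by then slower than the expansion. The limit therefore applies over more
than three decades of $K$. Afterwards $D$ is conserved by (ii), and all of it
passes to the bino.

When the sphalerons freeze out, the plasma contains the Standard Model,
$\chi$ and, for $n_s=1$, the sterile multiplets. The bino has no $B-L$, and
the two sterile sneutrinos have opposite $B-L$, so $\mu_D$ does not enter.
In the symmetric phase neutrality reads $8\mu+11\mu_Y=0$. Then
$n_B=4\mu+2\mu_Y=28\mu/11$ and $n_{B-L}=(79/11+6n_s)\mu$, which reproduces
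Ref.~\cite{ht} for $n_s=0$. Equation (\ref{mass}) becomes
\begin{equation}\label{result}
 m_\chi={m_0\over1-e^{-\omega}},\qquad
 m_0=5.03\mbox{ GeV}\times{14\,(23+6n_s)\over3\,(79+66n_s)}
 =\begin{cases}6.8\mbox{ GeV},&n_s=0,\\4.7\mbox{ GeV},&n_s=1.\end{cases}
\end{equation}
Thus $m_0$ is a sharp lower bound in this temperature range, and it is the
predicted mass for $K\gg1$. The value for $n_s=1$ is the one used in
Eq.~(\ref{sv}), and corresponds to 15 dark particles per 14 baryons. The
value for $n_s=0$ holds for any annihilation sector that carries neither
$B-L$ nor hypercharge. The range $m_\chi=50$--$300$ GeV of Ref.~\cite{chun}
is recovered for $K\approx0.4$--$0.07$ with $n_s=0$.

These numbers treat the plasma as an ideal gas. Thermal masses lower the
scalar weight $k$ below 2. For a common $k$ and $n_s=0$,
Eq.~(\ref{traces}) gives $c=9k/[23(1+k)]$, which falls by 10\% at $k=1.5$.
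We expect corrections of this order in Eq.~(\ref{result}).

\bigskip

The conversion can also take place near the seesaw scale. This is the natural
situation for Eq.~(\ref{W4}) with $|y_1|\ll|\lambda_1^c|,|\rho|$, where the
two Higgs channels of the triplet stay in equilibrium longer than the lepton
channel. We assume again that the $D$-violating reaction is in equilibrium
until $Y_{B-L}$ has frozen. The mass terms and the small Yukawa couplings are
now ineffective, and more charges are conserved \cite{highT}. We set $n_s=0$
and neglect quark mixing. In equilibrium are the gaugino interactions, both
sphalerons, the couplings $\xi_{1,2}$ and the Yukawa couplings of the
heaviest $n_g$ generations. For moderate $\tan\beta$, $n_g=1$ describes
roughly $10^{11}$--$10^{12}$ GeV and $n_g=2$ describes $10^9$--$10^{10}$ GeV.

All conservation laws are accounted for by counting how often each reaction
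has run, starting from a symmetric plasma. In units of $T^2/6$, let $t,b,e$
count the up, down and lepton Yukawa reactions, $a_{1,2}$ those from
$\xi_{1,2}$, and $s_{3,2}$ the strong and weak sphalerons. The seesaw
conserves every charge that $(LH_2)^2$ conserves, so its net effect is to
create $w=-n_{B-L}$ quanta of both $L$ and $H_2$. A fraction $x$ of these
leptons is in the $n_g$ equilibrated flavors. The interaction (\ref{W6})
creates $p_6$ pairs $R_1R_2$, while (\ref{W4}) converts $p_4$ quanta of $H_2$
into $R_2$. Hence $n_D=3p_6+2p_4$.

Let $g$ be the gaugino potential. A chiral multiplet with scalar potential
$\phi$ has fermion potential $\phi-g$, and its asymmetry per gauge component
is $X=3\phi-g$. Averaging over the equilibrated generations,
\begin{equation}\label{X}
 \begin{array}{ll}
 6X_Q=(t+b)/n_g+2s_3+3s_2,\qquad&2X_{H_1}=b+e+a_1+s_2,\\
 3X_{U^c}=t/n_g+s_3,&2X_{H_2}=w-p_4+t+a_2+s_2,\\
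 3X_{D^c}=b/n_g+s_3,&2X_{R_1}=p_6+a_2+s_2,\\
 2X_L=(xw+e)/n_g+s_2,&2X_{R_2}=p_6+p_4+a_1+s_2,\\
 X_{E^c}=e/n_g,&4X_\Phi=a_1+a_2+4s_2,\qquad 8X_O=6s_3 ,
 \end{array}
\end{equation}
where $X_\Phi$ is common to the singlet and the triplet. The other generations
receive only the sphaleron terms and the remaining $(1-x)w$ leptons.

Each cubic coupling in equilibrium imposes $\sum X=3g$ on its three fields.
The sphalerons impose
\begin{equation}
 \sum(2X_Q+X_{U^c}+X_{D^c})+6X_O=18g,\qquad
 \sum(3X_Q+X_L)+\Sigma_H+\Sigma_R+4X_\Phi=28g,
\end{equation}
with sums over all generations, $\Sigma_H=X_{H_1}+X_{H_2}$ and
$\Sigma_R=X_{R_1}+X_{R_2}$. To fix $g$ we use the $R$ charge under which all
65 chiral multiplets have charge $1/3$. Its density is $(12+2\cdot65/3)g$.
Adding its changes in the reactions gives
\begin{equation}
 166\,g=-3(q+e+a)-w-p_6-18s_3-28s_2 ,
\end{equation}
where $q=t+b$ and $a=a_1+a_2$. The differences of the two quark conditions
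and of the two $\xi$ conditions yield $X_{H_2}-X_{H_1}=(w-e)/(4+3n_g)$. What
remains is
\begin{equation}\label{system}
 \begin{aligned}
 &\Sigma_H=\tfrac12(w-p_4+q+e+a)+s_2, &&
  \Sigma_R=p_6+\tfrac12(p_4+a)+s_2,\\
 &\Sigma_H+\Sigma_R+\tfrac12a+2s_2=6g, &&
  \Sigma_H+\tfrac12p_4+3s_3+7s_2=22g,\\
 &\tfrac23q+\tfrac{17}2s_3+3s_2=18g, && 20s_2+2w-p_6=298g,\\
 &{2q\over3n_g}+\tfrac43s_3+s_2+\Sigma_H=6g, &&
  {xw+3e\over n_g}-{w-e\over4+3n_g}+s_2+\Sigma_H=6g .
 \end{aligned}
\end{equation}
The system closes with $p_4=0$ and $\Sigma_R=g$ for $Z_6^R$. For $Z_4^R$ it
closes with $p_6=0$ and $X_{R_2}=X_{H_2}$, which is equivalent to
$\Sigma_R=\Sigma_H$. Elimination gives
\begin{equation}\label{table}
 \begin{array}{|cc|c|c|}
 \hline
 &n_g&-Y_D/Y_{B-L}&\ m_\chi\mbox{ for }0\le x\le1\ \\
 \hline
 Z_6^R&1&\ 0.451-0.137x\ &3.9\mbox{--}5.7\mbox{ GeV}\\
 Z_6^R&2&0.296-0.086x&6.0\mbox{--}8.5\mbox{ GeV}\\
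 Z_4^R&1&0.924-0.277x&1.9\mbox{--}2.8\mbox{ GeV}\\
 Z_4^R&2&0.813-0.231x&2.2\mbox{--}3.1\mbox{ GeV}\\
 \hline
 \end{array}
\end{equation}
where we used $Y_B=(28/79)Y_{B-L}$. The range $0\le x\le1$ covers flavor
asymmetries of a common sign. Leptogenesis enters only through $x$. In
particular, the single replacement (\ref{W4}) makes the model of
Ref.~\cite{chun} exactly Dirac and, in this regime, fixes the required DM
mass to 2--3 GeV. An annihilation sector must still be added for these
masses, and its fast reactions have to be included in Eq.~(\ref{X}).

\bigskip

One assumption deserves emphasis. Our results hold in softly broken global
supersymmetry with unbroken $Z_n^R$. In ordinary $N=1$ supergravity the
gravitino mass breaks any such symmetry to $R$ parity, and anomaly mediation
\cite{amsb} generically gives a Majorana mass far too large for asymmetric
gaugino DM. This applies equally to Ref.~\cite{chun}. The problem is absent
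if the gravitino is itself Dirac, as in anti-periodic Scherk--Schwarz
breaking, which leaves an $R$ symmetry intact \cite{gravitino}. We have not
constructed a completion of this kind with stabilized moduli. We also assume
that late gravitino decays do not repopulate the binos. Finally, the light
sterile sneutrinos of Eq.~(\ref{sv}) require an adjustment of their soft
masses, and we have not made a full study of laboratory constraints on that
sector.

\bigskip

In summary, a Dirac gaugino asymmetry can be generated without any Majorana
mass if the $R$ symmetry is broken to $Z_4^R$ or $Z_6^R$. The second choice
is singled out by requiring that the Dirac charge be accidentally conserved
and violated at dimension five. It is realized by one heavy singlet, needs no
new CP violation, and works with all three seesaw mechanisms. For efficient
conversion the dark-to-baryon number ratio follows from charge counting,
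Eqs.~(\ref{result}) and (\ref{table}). In the explicit model with a light
sterile neutrino, the symmetric population annihilates and the observed
$\Omega_{DM}/\Omega_B$ requires a Dirac bino of about 4.7 GeV.

\end{document}
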